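# Eigenvalue lattices in resonance zones beyond the integrable approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytic near-integrable Hamiltonians $H_0(J)+\varepsilon H_1(J,\varphi)$ with all harmonics retained. For two degrees of freedom and nonvanishing frequency, we prove that the quantized system is unitarily equivalent, in an energy window, to an integrable system with disjoint resonance zones. The error is exponentially small in $\min(\varepsilon^{-1/2}|\log\varepsilon|^{-3},\hbar^{-1/8})$. Every eigenvalue in the window is therefore given to $O(\hbar^\infty)$ by a one-dimensional problem once $\varepsilon\le|\log\hbar|^{-2-\delta}$, whereas earlier results require $\varepsilon$ to be a power of $\hbar$. It follows that the cubic and triclinic lattices known from the single-resonance model persist in the spectrum of the full Hamiltonian. For more degrees of freedom the same holds apart from a quantified set of states near double resonances.

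## 1. INTRODUCTION

The spectrum of an integrable system becomes simple in action space, where the Einstein–Brillouin–Keller (EBK) rule places it on a lattice. Wiersig [1] determined what an isolated nonlinear resonance does to this picture, using a WKB quantization related to that of Ozorio de Almeida [2]. He found cubic lattices inside the resonance zone and locally triclinic lattices outside, joined across the separatrix.

These findings concern an integrable model. One starts from

$$H(J,\varphi)=H_0(J)+\varepsilon H_1(J,\varphi),\qquad (J,\varphi)\in\mathbb R^N\times\mathbb T^N, \tag{1}$$

keeps one harmonic of $H_1$, and expands to a pendulum. The discarded terms are powers of $\varepsilon$, while the mean level spacing is of order $\hbar^N$. The model therefore does not decide whether the eigenvalues of (1) have any lattice structure.

For the full Hamiltonian there are two kinds of results. At fixed $\varepsilon$, Popov [3] constructs very accurate quasimodes on KAM tori, which leaves out the resonance zones. For $\varepsilon=\hbar^a$ with $a>0$, Roy [4] obtains a resonant normal form up to $O(\hbar^\infty)$. Parnovski and Sobolev [5] and Bambusi, Langella and Montalto [6] decompose periodic Schrödinger operators into resonance blocks at high energy, and [6] gives asymptotics for all eigenvalues. In semiclassical terms these works again take $\varepsilon$ to be a power of $\hbar$. Exponential estimates uniform in $\hbar$ are known for nonresonant oscillators [7], where no zones occur. Exponential estimates across the zones are known classically [8].

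We prove that for $N=2$ there is a Hamiltonian $\mathcal H$, integrable in a given energy window, such that the $n$th eigenvalues of the two quantized systems satisfy

$$|E_n(H)-E_n(\mathcal H)|\le \varepsilon\exp\!\left(-c\min\{\varepsilon^{-1/2}|\log\varepsilon|^{-3},\ \hbar^{-1/8}\}\right)\quad\text{for all }n. \tag{2}$$

No twist, symmetry or genericity is assumed, and no eigenvalue is excluded. To our knowledge this is the first description of the complete spectrum that reaches perturbations only logarithmically small in $\hbar$. We then derive the lattices of [1] for the true eigenvalues, to all orders in $\hbar$.

The proof combines small divisors with cut-offs, as in [4–6], with the many-step averaging of Neishtadt [9] and Pöschel [10]. The power $\varepsilon^{-1/2}$ comes from running this procedure twice with a position-dependent length scale. The first run treats resonances of logarithmic order. The second uses the corrected frequencies and treats the rest.

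Section 2 constructs $\mathcal H$. Section 3 decomposes its quantization into one-dimensional blocks, extends the result to $N\ge3$, and derives the lattices. Section 4 discusses what remains open.

## 2. RESONANCE ZONES OF THE FULL HAMILTONIAN

### 2.1. SETTING

Let $H_0$ be real analytic with $H_0\to\infty$ as $|J|\to\infty$. Let $H_1$ be real, with a bounded holomorphic extension to a complex strip around $\mathbb R^N\times\mathbb T^N$. Fix a window $[E_-,E_+]$ and assume that $\omega=\nabla H_0$ does not vanish on its preimage. Choose $d>0$ so small that $\omega\neq0$ on all the shells

$$S_j=H_0^{-1}([E_--jd,E_++jd]),\qquad j\le7,$$

and put $\kappa=\frac15\min_{S_7}|\omega|$.

Positive constants $c,C$ depend only on these data. The parameter $K$ is sufficiently large, $\ell=\log K$, and $o(\cdot)$ refers to $K\to\infty$. For a nonzero $k\in\mathbb Z^N$, $m(k)$ is the primitive integer vector in its direction.

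The Hilbert space has an orthonormal basis $|J\rangle$, $J\in\hbar(\mathbb Z^N+\beta/4)$, with Maslov indices $\beta$. The Weyl quantization of $a=\sum_k a_k(J)e^{ik\cdot\varphi}$ is

$$\langle J+\hbar k|\hat a|J\rangle=a_k(J+\hbar k/2),\qquad\text{so that}\qquad\|\hat a\|\le\sum_k\sup|a_k|. \tag{3}$$

This includes $-\frac12\hbar^2\nabla^2+\varepsilon V$ on the torus. The *degree* of $a$ is the largest $|k|$ that occurs.

Let $\{a,b\}$ be the symbol of $\frac i\hbar[\hat a,\hat b]$. By (3), the harmonics $a_k$ and $b_l$ contribute

$$i\int_{-1/2}^{1/2}\Big[(l\cdot\nabla a_k)(J+\tau\hbar l)\,b_l(J-\tau\hbar k)-a_k(J+\tau\hbar l)\,(k\cdot\nabla b_l)(J-\tau\hbar k)\Big]d\tau \tag{4}$$

to the harmonic $k+l$. This is even in $\hbar$ and reduces to the Poisson bracket at $\hbar=0$.

We treat the classical and quantum problems together. In (4) we replace $\hbar$ by $K^{-5}t$, where $|t|\le t_0:=K^5\hbar$. Symbols may depend on $t$ and are always even in it. We call $a$ and $b$ *equivalent with error $\delta$* if both of the following hold:

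- At $t=t_0$ there is a unitary $U$ with $\|U^*\hat aU-\hat b\|\le\delta$.
- At $t=0$ there is a canonical map $\Phi$ with $\sup|a\circ\Phi-b|\le\delta$.

Errors add when equivalences are composed.

### 2.2. NORMS AND CUT-OFF FUNCTIONS

We need norms that behave like analytic norms but admit cut-offs. Put $w_j=\prod_{i\le j}\max(1,i/K^2)$. For a centre $J_0$ define

$$|u|_\rho=\sum_\gamma\frac{\rho^{|\gamma|}}{\gamma!\,w_{|\gamma|}}\sup_{|J-J_0|\le\rho,\ |t|\le t_0}|\partial^\gamma u|,\qquad \|a\|_{\rho,s}=\sum_ke^{s|k|}|a_k|_\rho .$$

Derivatives are taken in $(J,t)$, and $|u|'_\rho$ is the first sum without the term $\gamma=0$. For a fixed small $s>0$ and all small $\rho$, we have $\|H_1\|_{\rho,s}\le C$ at every centre.

**Lemma 1.** *Let $t_0\le\rho\le1$.*

*(a) $|uv|_\rho\le|u|_\rho|v|_\rho$.*

*(b) There is an even smooth function $\theta$, equal to $1$ on $[-\frac12,\frac12]$ and $0$ outside $(-1,1)$, with the following property. If $u$ is real and $|u|'_\rho\le c\Delta/\ell$, then $|1-\theta(u/\Delta)|_\rho\le2$ and $|F(u/\Delta)|_\rho\le C$, where $F(x)=(1-\theta(x))/x$.*

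*(c) Write $\|\cdot\|_\sigma=\|\cdot\|_{\sigma\rho,\sigma s}$. Let $a,b$ have degree at most $2K^2$. Let $\sigma\geq\frac12$ and $\sigma+\frac1{8K^2}\le\sigma_a,\sigma_b\le1$. Then*

$$\|\{a,b\}\|_\sigma\le\frac{C\,\|a\|_{\sigma_a}\|b\|_{\sigma_b}}{\rho\,(\sigma_a-\sigma)(\sigma_b-\sigma)}. \tag{5}$$

*Proof.* The ratios $w_i/w_{i-1}$ are nondecreasing and $w_1=1$. Hence $w_iw_j\le w_{i+j}$, and also $w_iw_j\le w_{i+j-1}$ for $i,j\ge1$. The first inequality and Leibniz' rule give (a).

For (b) we use the construction of [11, Theorem 1.3.5]. Convolve the indicator of $[-\frac34,\frac34]$ with the normalized indicators of centred intervals of lengths $c/(\ell\, i\max(1,i/K^2))$, $i\ge1$. For small $c$ these lengths sum to at most $\frac12$. The result satisfies $0\le\theta\le1$ and $|\theta^{(j)}|\le(C\ell)^jj!\,w_j$. The function $F$ obeys the same derivative bound up to a constant factor.

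The second inequality above gives $w_jw_{i_1}\cdots w_{i_j}\le w_{i_1+\dots+i_j}$ when all $i_n\ge1$. Faà di Bruno's formula then bounds $|1-\theta(u/\Delta)|_\rho$ by $\sum_j(C\ell|u|'_\rho/\Delta)^j$. The same argument applies to $F$.

For (c), let $x=\sigma'-\sigma\ge1/(16K^2)$. Comparing the terms of order $j$, and using $j\max(1,j/K^2)e^{-jx}\le C/x$, we obtain

$$|\partial_iu|_{\sigma\rho}\le C|u|_{\sigma'\rho}/(x\rho). \tag{6}$$

A shift in (4) moves $J$ by at most $K^{-3}\rho$. By the chain rule it multiplies the radius by at most $1+K^{-3}$. The norm of the shifted function at $\sigma\rho$ is thus at most that of the original at $(\sigma+K^{-3})\rho$. Now apply (a) and (6) to (4), and absorb $|k|$ and $|l|$ in the exponential weights. ∎

The same construction gives cut-offs $\psi_1,\psi_2$, both functions of $H_0$, with $|\psi_i|_\rho\le2$ for $\rho\le c/\ell$. We take $\psi_1=1$ on $S_5$ with support in $S_6$, and $\psi_2=1$ on $S_3$ with support in $S_4$.

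### 2.3. REMOVAL OF NONRESONANT TERMS

Consider a real symbol $H_*(J)+z+f$, where $z$ and $f$ have degree at most $K$. The term $f$ is to be simplified, while $z$ may be much larger and is kept. The divisors are

$$\Omega_k(J)=\int_{-1/2}^{1/2}k\cdot\nabla H_*(J+\tau K^{-5}tk)\,d\tau .$$

Let $\eta_k=\eta_{-k}$ be real compactly supported functions, with $\eta_0=0$. Write $\eta f$ for the symbol with harmonics $\eta_kf_k$.

**Lemma 2.** *Let $1\le n\le K$ and $\nu\le1$. Suppose that for every centre $J_0$ there are $\rho\in[t_0,1]$, $\Delta$ and $\mu$ with*

$$\|z\|_{\rho,s}\le\mu,\qquad\|f\|_{\rho,s}\le\nu,\qquad\lambda:=\frac{n\mu+n^2\nu}{\Delta\rho}\le c .$$

*Suppose also that each $\eta_k$ that is not identically zero on the ball satisfies*

$$|\eta_k|_\rho\le4,\qquad|\Omega_k|\ge\Delta\ \text{ on its support there},\qquad|\Omega_k|'_\rho\le c\Delta/\ell. \tag{7}$$

*Then $H_*+z+f$ is equivalent to $H_*+z+g+p$ with error $C\nu e^{-cK}$. The symbols $g,p$ are real and of degree at most $K$, and $g_k=0$ wherever $\eta_k=1$. At each centre, in the norm $\|\cdot\|_{\rho/2,s/2}$,*

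$$\|g\|\le C\nu,\qquad\|g-(1-\eta)f\|\le C\lambda\nu,\qquad\|p\|\le2^{-n}\nu .$$

*Proof.* We perform $n$ steps, starting from $g=0$ and $p=f$. The steps are defined globally, and only the estimates refer to a centre. Put $\sigma_i=\frac34-\frac i{4n}$. Before step $i=0,\dots,n-1$, assume $\|p\|_{\sigma_i}\le2^{-i}\nu$ and $\|g\|_{\sigma_i}\le10\nu$.

Define the real symbol $\chi$ by $\chi_k=-i\eta_kp_k/\Omega_k$. Then $\{\chi,H_*\}=-\eta p$ exactly. On the ball $\eta_k/\Omega_k=\eta_kF(\Omega_k/\Delta)/\Delta$, so $\|\chi\|_{\sigma_i}\le C\|p\|_{\sigma_i}/\Delta$. Set

$$u=\{\chi,z+g+p\},\qquad b=u-\eta p .$$

Apply (5) with target $\sigma_i-\frac1{8n}$. Since $z$ is controlled at $\sigma=1$, its bracket costs only one factor $n$. We obtain $\|u\|\le C\lambda\|p\|_{\sigma_i}$ and $\|b\|\le C\|p\|_{\sigma_i}$.

Write $\mathrm{ad}=\{\chi,\cdot\}$. For $j\le K$, divide the remaining loss $\frac1{8n}$ into $j$ equal parts. Using (5) $j$ times gives

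$$\|\mathrm{ad}^jb\|_{\sigma_{i+1}}\le(Cjn^2\|\chi\|_{\sigma_i}/\rho)^j\|b\|\le j!\,(C\lambda)^j\|b\|. \tag{8}$$

Now conjugate by $\exp(-i\hat\chi/\hbar)$, or at $t=0$ compose with the time-one flow of $\chi$. The operator $\hat\chi$ has finite rank, so no domain questions arise. Taylor's formula gives the new symbol

$$H_*+z+\big[g+(1-\eta)p\big]+\Big[u+\sum_{j=1}^{K-1}\frac{\mathrm{ad}^jb}{(j+1)!}\Big].$$

The remainder is bounded by the operator norm, or classically the supremum, of $\mathrm{ad}^Kb/(K+1)!$.

The first bracket is the new $g$. The harmonics $|k|\le K$ of the second bracket form the new $p$. By (8), the whole second bracket has norm at most $C\lambda\|p\|_{\sigma_i}\le\frac12\|p\|_{\sigma_i}$. This closes the induction and gives the three bounds.

These estimates hold at every centre. By (3), the discarded harmonics and the Taylor remainder therefore cost at most $C2^{-i}\nu(e^{-sK/4}+2^{-K})$. Summing over $i$ completes the proof. ∎

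We always choose, for some width $r\le1$ and a cut-off $\psi\in\{\psi_1,\psi_2\}$,

$$\eta_k=\psi\cdot\big[1-\theta\big(m(k)\cdot\nabla H_*/r\big)\big]. \tag{9}$$

Suppose $|\partial_iH_*|'_{2\rho}\le C\rho$ near the support of $\psi$, which is true for $H_*=H_0$. Then

$$|k\cdot\nabla H_*|'_\rho+|\Omega_k|'_\rho\le C|k|\rho,\qquad|\Omega_k-k\cdot\nabla H_*|\le C\hbar|k|^2. \tag{10}$$

Consequently (7) holds with $\Delta=r/4$, provided the harmonics involved satisfy

$$|k|\rho=o(r/\ell),\qquad\hbar|k|^2=o(r). \tag{11}$$

### 2.4. TWO DEGREES OF FREEDOM

Let $N=2$ and assume

$$\sqrt\varepsilon\le\rho_1:=\frac1{K\ell^3},\qquad\hbar\le K^{-8}. \tag{12}$$

Then $t_0\le K^{-3}$. Nonparallel integer vectors $m,m'$ have $|\det(m,m')|\ge1$, so every $v\in\mathbb R^2$ satisfies

$$|v|\le|m'|\,|m\cdot v|+|m|\,|m'\cdot v|. \tag{13}$$

**First run.** Discard the harmonics $|k|>K$ of $\varepsilon H_1$, at a cost $C\varepsilon e^{-sK}$, and call the rest $f$. Put $K_1=\lceil C_0\ell\rceil$ and $r_1=\kappa/(8K)$, with $C_0$ fixed below.

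Apply Lemma 2 with $H_*=H_0$, $z=0$, $n=K_1$, $\nu=C\varepsilon$ and $\rho=\rho_1$. Use (9) with $\psi_1$ and $r_1$ for $0<|k|\le K_1$, and $\eta_k=0$ otherwise. Condition (11) holds, and

$$\lambda\le CK_1^2\varepsilon K/\rho_1=O(1/\ell).$$

Regroup the result $H_0+g+p$ as $H_*+z+f$, with the new meanings

$$H_*=H_0+g_0,\qquad z=\sum_{0<|k|\le K_1}g_ke^{ik\cdot\varphi},\qquad f=p+\sum_{|k|>K_1}g_ke^{ik\cdot\varphi}.$$

In the norm $\|\cdot\|_{\rho_1/2,s/4}$ we have $\|z\|\le C\varepsilon$. For $C_0$ large we also have

$$\|f\|\le C\varepsilon(2^{-K_1}+e^{-sK_1/4})\le\varepsilon K^{-10}.$$

Within $S_5$, the harmonic $z_k$ is supported in $|m(k)\cdot\omega|\le r_1$.

By (6) and (12), $|\partial_ig_0|_{\rho_1/4}\le C\varepsilon/\rho_1\le C\rho_1$. Hence $|\nabla H_*-\omega|\le C\rho_1$ and $|\nabla H_*|\ge4\kappa$ on $S_6$. Moreover $|\partial_iH_*|'_{2\rho}\le C\rho$ for $\rho\le\rho_1/8$, so (10) holds for these radii.

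**Second run.** Apply Lemma 2 to the new $H_*+z+f$, with $n=K$, $\nu=\varepsilon K^{-10}$ and $s/4$ in place of $s$. Use (9) with $\psi_2$ and $r=\kappa/K$ for all $0<|k|\le K$. There are three kinds of centres.

*(a) The ball of radius $\rho_1/8$ misses the support of $\psi_2$.* Take $\rho=\rho_1/8$, $\Delta=1$ and $\mu=C\varepsilon$. Condition (7) is void, and $\lambda=O(\ell^{-3})$.

In the other two cases this ball lies in $S_5$.

*(b) We have $|m_0\cdot\omega(J_0)|\le2r_1$ for some primitive $m_0$ with $|m_0|\le K_1$.* Take $\rho=\rho_1/8$ and $\mu=C\varepsilon$. Throughout the ball,

$$|m_0\cdot\nabla H_*|\le2r_1+CK_1\rho_1\le\kappa/(2K). \tag{14}$$

Thus $\eta_k=0$ for $k$ parallel to $m_0$. For all other $k$, (13) gives $|m(k)\cdot\nabla H_*|\ge3\kappa/K_1$, and so $\eta_k=\psi_2$. By (10), $|\Omega_k|'_\rho=O(\ell^{-3})$, and (7) holds with the much larger divisor $\Delta=2\kappa/K_1$. Therefore

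$$\lambda\le CK\varepsilon K_1/\rho_1=O(\ell^{-2}).$$

*(c) There is no such $m_0$.* Then $z$ vanishes on the ball of radius $K^{-3}$. Take $\rho=K^{-3}$, $\mu=0$ and $\Delta=\kappa/(4K)$. Condition (11) holds, and $\lambda=O(K^{-4})$.

The lemma therefore applies. Call its output $g^{(2)}$ and $p^{(2)}$. Discard $p^{(2)}$ and put

$$\mathcal H=H_*+z+g^{(2)}.$$

Then $H$ is equivalent to $\mathcal H$ with error $\varepsilon e^{-cK}$, and the operator norm of $\hat{\mathcal H}-\hat H_0$ is at most $C\varepsilon$.

Within $S_3$, a harmonic $\mathcal H_k$ with $k\ne0$ is supported in $|m(k)\cdot\nabla H_*|\le\kappa/K$. For $z$ this follows from (14), and for $g^{(2)}$ from (9). By (13), even the wider strips

$$Z_m=\{J\in S_3:\ |m\cdot\nabla H_*|\le3\kappa/(2K)\},\qquad m\text{ primitive},\ |m|\le K,$$

are disjoint for nonparallel $m$. On $S_3$ we thus have

$$\mathcal H=\mathcal H_0(J)+\sum_mV_m(J,m\cdot\varphi),\qquad V_m=0\ \text{ for }J\notin Z_m. \tag{15}$$

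This Hamiltonian is integrable. Both actions are conserved between the strips, and the component of $J$ perpendicular to $m$ is conserved in $Z_m$.

From now on $\mathcal H$ denotes the symbol at $t=t_0$, and $\mathcal H^{\rm cl}$ the symbol at $t=0$. The family is even in $t$, and its second $t$-derivative is bounded by $C\varepsilon/\rho_1^2+C\nu K^6\le C$. Hence

$$\sup|\mathcal H-\mathcal H^{\rm cl}|\le CK^{10}\hbar^2. \tag{16}$$

## 3. EIGENVALUES IN ACTION SPACE

### 3.1. DECOMPOSITION INTO CHAINS

Join two lattice points by an edge if $\hat{\mathcal H}$ has a nonzero matrix element between them. Then $\hat{\mathcal H}$ is the direct sum of its restrictions to the connected components. We call a finite component that lies on a line $J+\hbar\mathbb Zm$ a *chain*. Single points count as chains.

Follow a path of edges from a point of $S_1$. While the path stays in $S_2$, an edge with direction $m$ lies entirely in $Z_m$, because its length is at most $\hbar K$. The strips are disjoint, so consecutive edges are parallel. The path therefore covers a straight segment in one strip.

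Along this segment the slope of $H_0$ is $|m\cdot\omega|/|m|\le C/K$, and its length is at most the diameter of $S_3$. So $H_0$ changes by $O(1/K)$, and the path cannot leave $S_2$. Every component meeting $S_1$ is thus a chain.

On the remaining lattice points $H_0$ is at distance at least $d$ from the window. The corresponding part of $\hat{\mathcal H}$ differs from $\hat H_0$ by $O(\varepsilon)$, so it has no spectrum in the window.

Finally, $\hat H$ and $\hat{\mathcal H}$ are bounded below and have discrete spectrum. The min–max principle compares their ordered eigenvalues. We have proved the main result.

**Theorem 1.** *Let $N=2$, and let $H$ satisfy the assumptions of Sec. 2.1. There are $K_0,c>0$ such that the following holds whenever $K\ge K_0$, $0<\varepsilon\le K^{-2}(\log K)^{-6}$ and $0<\hbar\le K^{-8}$. There are a real smooth symbol $\mathcal H$, of the integrable form (15) on $S_3$, and a unitary $U$ with*

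$$\|U^*\hat HU-\hat{\mathcal H}\|\le\varepsilon e^{-cK}.$$

*In particular $|E_n(H)-E_n(\mathcal H)|\le\varepsilon e^{-cK}$ for all $n$, counting multiplicity. The operator $\hat{\mathcal H}$ is a direct sum of chain blocks and of one operator without spectrum in $[E_-,E_+]$. The classical Hamiltonian $\mathcal H^{\rm cl}$ also has the form (15), satisfies (16), and is within $\varepsilon e^{-cK}$ of a canonical transform of $H$.*

The choice $K=\min\{\varepsilon^{-1/2}|\log\varepsilon|^{-3},\hbar^{-1/8}\}$ gives (2). For $\varepsilon\le|\log\hbar|^{-2-\delta}$ the error is $O(\hbar^\infty)$, far below the mean level spacing $\hbar^2$. The unfolded level spacings of $\hat H$ then agree with those of an integrable operator up to $O(\hbar^\infty)$.

### 3.2. MORE THAN TWO DEGREES OF FREEDOM

For $N\ge3$, different resonances intersect on the energy surface. We add the assumption that $v\cdot H_0''v\ne0$ for all nonzero $v\perp\omega$ on $S_7$. This holds for any strictly positive Hessian. Suppose that

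$$r:=K^2\sqrt\varepsilon+K^7\hbar\le c_0, \tag{17}$$

with a small constant $c_0$.

Apply Lemma 2 once to the truncated perturbation, with $H_*=H_0$, $z=0$, $n=K$ and $\rho=r/(K\ell^2)$. Use (9) with $\psi_2$ for all $0<|k|\le K$. We have $\rho\ge\max(t_0,\sqrt\varepsilon)$, condition (11) holds, and $\lambda\le C\ell^2/K$. Hence $H$ is equivalent to $\mathcal H=H_0+g$ with error $\varepsilon e^{-cK}$, and (16) holds as before.

An edge in $S_3$ with direction $m$ now lies in $|m\cdot\omega|\le2r$. There the new assumption bounds the derivative of $m\cdot\omega$ along the direction $m$ away from zero. A straight segment in this set with direction $m$ therefore has length at most $Cr$.

Let $X$ be the set of points of $S_2$ at which

$$|m\cdot\omega|\le C_1Kr\quad\text{and}\quad|m'\cdot\omega|\le C_1Kr$$

for two nonparallel primitive vectors of length at most $K$. Start a path at a point of $S_1\setminus X$, with first direction $m$. Within distance $Cr$ of that point, every other direction has $|m'\cdot\omega|>C_1Kr-CKr>2r$, if $C_1$ is large. The path cannot turn, so its component is a chain.

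It remains to count the lattice points in $X$. The map $J\mapsto(H_0,\omega/|\omega|)$ is a local diffeomorphism by the new assumption. On the compact shell, preimages therefore have volume at most $C$ times the measure of the set.

For a given pair $m,m'$, the projection of $\omega/|\omega|$ on their span is $O(K^2r)$, by the analogue of (13). This confines $\omega/|\omega|$ to a set of measure $O(K^4r^2)$ on the sphere. There are $O(K^{2N})$ pairs, and thickening $X$ by $\hbar$ only changes constants. So $X$ contains at most $C\hbar^{-N}K^{2N+4}r^2$ lattice points.

By min–max, this number also bounds the eigenvalues in the window that do not belong to chains. This proves the following.

**Theorem 2.** *Let $N\ge3$, assume the curvature condition above and (17), and let $K\ge K_0$. Then $\|U^*\hat HU-\hat{\mathcal H}\|\le\varepsilon e^{-cK}$ for a unitary $U$. All but at most*

$$C\hbar^{-N}K^{2N+18}(\varepsilon+\hbar^2)$$

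*eigenvalues of $\hat{\mathcal H}$ in $[E_-,E_+]$ are eigenvalues of chain blocks.*

With $K=|\log\hbar|^2$, the error is $O(\hbar^\infty)$. The exceptional fraction is $\varepsilon+\hbar^2$ times a power of $|\log\hbar|$.

### 3.3. QUANTIZATION CONDITION IN A ZONE

Fix a primitive $m$. As in [1], choose a unimodular matrix $Q$ with last row $m$, and put

$$P=(Q^t)^{-1}J=(P',P_N),\qquad\vartheta=Q\varphi,\qquad\alpha=(Q^t)^{-1}\beta.$$

A chain with direction $m$ has fixed $P'\in\hbar(\mathbb Z^{N-1}+\alpha'/4)$.

Consider a compact piece $P_N=A(P')$ of the resonance surface $m\cdot\omega=0$. On it we require $E_0(P')=H_0(P',A)\in[E_-,E_+]$ and $1/M=m\cdot H_0''m\ne0$. For $N\ge3$ we use only points outside $X$.

Let $W(P',\vartheta_N)$ be the average of $H_1$ over the other angles, evaluated at $(P',A)$. Let $\mathcal I$ be a compact interval that contains no critical value of any $W(P',\cdot)$. Constants may now depend on these choices as well. Introduce

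$$y=\frac{P_N-A}{\sqrt\varepsilon},\qquad e=\frac{E-E_0}\varepsilon,\qquad h=\frac\hbar{\sqrt\varepsilon},\qquad\mathfrak p=\frac{\mathcal H-E_0}\varepsilon,$$

and assume $h\le K^{-11}$. The lattice becomes $y\in h(\mathbb Z+\sigma)$ with $\sigma=\alpha_N/4-A/\hbar$. Let $B$ be the direct sum of the chain blocks on this line that meet $|y|\le R$, where $R$ is a large constant.

**The symbol of $B$.** For $|y|\le3R$, only the harmonics in $\mathbb Zm$ occur in $\mathcal H$, and their cut-offs $\eta_k$ vanish. By Lemma 2, these harmonics of $\mathcal H-H_0$ agree with those of $\varepsilon H_1$ up to $O(\varepsilon/\ell)$, in a norm of radius at least $\sqrt\varepsilon/16$. For $N=2$ this uses the first run and case (b) of the second. Therefore

$$\mathfrak p(y,\vartheta_N)=\frac{y^2}{2M}+W(P',\vartheta_N)+o(1)\qquad(|y|\le3R), \tag{18}$$

with all derivatives in $y$ and $\vartheta_N$. The same holds for $\mathcal H^{\rm cl}$.

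**Localization.** Take $M>0$; otherwise reverse the sign of the energy. Let $\zeta(y)$ be a cut-off equal to $1$ for $|y|\le2R$ and $0$ for $|y|\ge3R$. Put $\tilde{\mathfrak p}=\zeta\mathfrak p+(1-\zeta)y^2/(2M)$.

Both $(B-E_0)/\varepsilon$ and the quantization of $\tilde{\mathfrak p}$ have the form $D+V$. Here $D$ is diagonal with entries at least $cy^2$. The operator $V$ has norm at most $C$, independently of $R$, and couples sites at distance at most $hK$. The two operators coincide on the sites $|y|\le R$.

Let $u$ be a normalized eigenvector of either operator, with eigenvalue below a fixed bound. For $R$ large, the equation $(D-e)u=-Vu$ gives

$$\|1_{|y|\ge Y}u\|\le\tfrac12\|1_{|y|\ge Y-hK}u\|\qquad(Y\ge R/2).$$

Since $hK\le h^{10/11}$, the part of $u$ beyond $R-hK$ is $O(h^\infty)$. There are $O(1/h)$ such eigenvalues. By min–max, those of both operators agree to $O(h^\infty)$ with the eigenvalues of their common compression to $|y|\le R$.

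**The one-dimensional rule.** We now use the regular Bohr–Sommerfeld theorem [12, 13]. A recent account for level sets with several components is [14, Theorem 6.1].

> Let a real Weyl symbol on the cylinder be elliptic at infinity, with compact regular level sets over an interval. For each $j$, the spectrum in that interval is given, with multiplicity and up to $O(h^j)$, by the union over the components $\Gamma$ of the level set of the solutions of $S^{(j)}_\Gamma(e)\in2\pi h(\mathbb Z+\frac12)$ for contractible $\Gamma$, and of $S^{(j)}_\Gamma(e)\in2\pi h\mathbb Z$ for winding $\Gamma$. Here $S^{(j)}_\Gamma=\oint_\Gamma y\,d\vartheta+O(h^2)$ is the truncated semiclassical action series.

As usual, a matched value may lie just outside the interval. For given $j$, the constants depend on finitely many derivatives of the symbol and on a lower bound for its gradient on the level sets. By (18) they are uniform for $\tilde{\mathfrak p}$.

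The shifted lattice is handled by translating $y$ by $h\sigma$, with $\sigma$ reduced modulo $1$. This replaces $\mathbb Z$ by $\mathbb Z+\sigma$ for winding curves. By (16), replacing $\mathcal H$ by $\mathcal H^{\rm cl}$ changes the scaled actions by $O(K^{10}h^2)$.

Let $I_\Gamma(P',E)=\frac1{2\pi}\oint_\Gamma P_N\,d\vartheta_N$ be the classical actions of $\mathcal H^{\rm cl}$. Island curves are oriented so that $I_\Gamma>0$, and winding curves by increasing $\vartheta_N$. Undoing the scaling gives the result.

**Theorem 3.** *Assume the hypotheses of Theorem 1 or 2, those of this subsection, and $K^{11}\hbar\le\sqrt\varepsilon$. For each $j$ there are corrected actions*

$$I^{\rm q}_\Gamma=I_\Gamma+O(K^{10}\hbar^2/\sqrt\varepsilon)=I_\Gamma+o(\hbar)$$

*with the following property. The eigenvalues of $B$ with $e\in\mathcal I$ coincide, with multiplicity and up to $O(\varepsilon h^j)$, with the solutions $E$ of*

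$$I^{\rm q}_\Gamma(P',E)=\begin{cases}(n_N+\frac12)\hbar&\text{on island tori},\\[2pt](n_N+\alpha_N/4)\hbar&\text{on rotational tori},\end{cases}\qquad n_N\in\mathbb Z. \tag{19}$$

*Each of them is within $\varepsilon e^{-cK}$ of its own eigenvalue of the full operator $\hat H$.*

### 3.4. CUBIC AND TRICLINIC LATTICES

Let $N=2$ and

$$\hbar^{2-\delta}\le\varepsilon\le|\log\hbar|^{-2-\delta}.$$

With $K=|\log\hbar|^{1+\delta/4}$, all conditions on the parameters hold for small $\hbar$. Then (19) gives true eigenvalues of (1) to any power of $\hbar$. For $N\ge3$ the same is true when $\hbar^{2-\delta}\le\varepsilon\le|\log\hbar|^{-8-\delta}$, with $K=|\log\hbar|^2$ and away from $X$.

Inside the zone, each well of $W$ carries the points

$$(P',I^{\rm q}_\Gamma)=\hbar\left(n'+\alpha'/4,\ n_N+\tfrac12\right).$$

This is a cubic lattice. In the uncorrected classical actions the points are displaced by $o(\hbar)$. The wells need not be symmetric or of equal depth.

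Outside the zone there are two rotational families, with actions $I_\pm$. Measure them from the resonance surface by $\tilde I_\pm=\pm(I_\pm^{\rm q}-A(P'))$. For a pendulum this is, up to the correction, the symmetry-reduced action of [1] multiplied by the number of islands. Equation (19) becomes

$$\tilde I_\pm=\pm\big[(n_N+\alpha_N/4)\hbar-A(P')\big].$$

On a region of diameter $o(\sqrt\hbar)$, the function $A$ is affine up to $o(\hbar)$. There the eigenvalues form two triclinic lattices, with primitive vectors $\hbar(\mathbf e_i\mp\partial_iA\,\mathbf e_N)$ for $i<N$, and $\hbar\mathbf e_N$.

The eigenvalues near a separatrix are included in Theorems 1 and 2. They belong to the same block $B$, whose symbol is given by (18) across the whole zone. The junction of the lattices is thus a one-dimensional problem of the kind treated by the singular Bohr–Sommerfeld rules of [12]. We do not write out those formulas.

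### 3.5. EXAMPLE: COUPLED ROTORS IN A FIELD

Add an external field to the two rotors of [1]:

$$H=\tfrac12(J_1^2+J_2^2)+\varepsilon\big[\cos(\varphi_2-\varphi_1)+\cos\varphi_1\big].$$

The total momentum $P_1=J_1+J_2$, on which the single-resonance analysis rests, is no longer conserved. Theorem 1 nevertheless applies in any window of positive energies.

For $m=(-1,1)$ we find $M=\frac12$, $A=P_1/2$, $E_0=P_1^2/4$ and $W=\cos\vartheta_2$. In the range of Sec. 3.4, the true eigenvalues form a square lattice in the island. Outside it they form lattices with vectors $(\hbar,\mp\hbar/2)$ and $(0,\hbar)$.

These are the patterns found in [1] without the field. They now appear in the action space of $\mathcal H^{\rm cl}$, which incorporates the field to all orders.

## 4. CONCLUSIONS

The lattice description of a resonance zone holds for the full near-integrable Hamiltonian. For two degrees of freedom, the entire spectrum in an energy window is exponentially close to that of a sum of one-dimensional blocks. Individual levels are resolved for perturbations up to $|\log\hbar|^{-2-\delta}$. For more degrees of freedom, only states near double resonances escape the description.

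At fixed $\varepsilon$, the bound (2) remains valid as $\hbar\to0$, but it eventually exceeds the level spacing. Some threshold of this kind is expected. The chaotic layers of primary resonances typically have width about $\exp(-C/\sqrt\varepsilon)$, and they hold many states once $\hbar$ is much smaller than that. This suggests that the power $\varepsilon^{-1/2}$ in (2) is the right one. We have not proved its optimality, and we do not know whether the logarithmic factor can be removed.
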